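\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\B{\mathbb{B}}
\def\S{\mathbb{S}}
\def\pa{\partial}
\newcommand{\ud}{\mathrm{d}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}
\title{\bf An elementary proof of the fourth order sharp\\ Sobolev trace inequality on three-balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\noindent\small{\bf Abstract:}
We give a direct proof of Chen and Zhang's sharp trace inequality on the three-ball and of the third order Sobolev inequality on the two-sphere, with all cases of equality. After a conformal normalization, both follow from the Cauchy--Schwarz inequality and an identity with two squares.

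\medskip

\noindent{\bf 2020 MSC:} 46E35, 58J32 (31B30, 33C55)}

\section{Introduction}

Sharp trace inequalities on balls are closely tied to conformally invariant inequalities on spheres. The first order ones in dimensions $n\geqslant 3$ are due to Escobar \cite{Escobar} and Beckner \cite{Beckner}, and Ache and Chang \cite{Ache-Chang} found the fourth order ones on $\B^n$ for $n\geqslant 4$. On $\B^3$ the critical exponent of the fourth order problem is negative. This case is the main theorem of X. Chen and S. Zhang \cite{Chen-Zhang}.

\begin{thm}[Chen--Zhang]\label{thm:ball}
Let $U\in C^\infty(\overline{\B^3})$ satisfy
\begin{equation}\label{Neumann}
u:=U\big|_{\S^2}>0\qquad\text{and}\qquad \frac{\pa U}{\pa r}=\frac u2\quad\text{on }\S^2 .
\end{equation}
Then
\begin{equation}\label{ineq:ball}
-\frac34|\S^2|^{\frac32}\left(\int_{\S^2}u^{-4}\,\ud V\right)^{-\frac12}
\leqslant \int_{\B^3}(\Delta U)^2\,\ud x+2\int_{\S^2}|\nabla u|^2\,\ud V-\frac32\int_{\S^2}u^2\,\ud V .
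\end{equation}
Equality holds exactly for the positive multiples of the biharmonic functions
\begin{equation}\label{def:Ua}
U_a(x)=\sqrt{\frac{|a|^2|x|^2-2a\cdot x+1}{1-|a|^2}}-\frac{1-|x|^2}{4}\sqrt{\frac{1-|a|^2}{|a|^2|x|^2-2a\cdot x+1}},\qquad a\in\B^3 .
\end{equation}
\end{thm}

The counterpart of \eqref{ineq:ball} on the boundary involves Branson's operator \cite{Branson}
\[
P_3=(B-1)B(B+1),\qquad B=\sqrt{-\Delta_{\S^2}+\tfrac14}.
\]
Let $\ud\sigma=\ud V/(4\pi)$, and let $Q[u]=\frac83\int_{\S^2}uP_3u\,\ud\sigma$, regarded as a quadratic form on $H^{3/2}(\S^2)\subset C^0(\S^2)$. The factor is chosen so that $Q[1]=-1$.

\begin{thm}[Frank--K\"onig--Tang \cite{FKT}, Chen--Zhang \cite{Chen-Zhang}]\label{thm:sphere}
Every positive $u\in H^{3/2}(\S^2)$ satisfies
\begin{equation}\label{ineq:sphere}
Q[u]+\left(\int_{\S^2}u^{-4}\,\ud\sigma\right)^{-\frac12}\geqslant 0,
\end{equation}
with equality if and only if $u(x)=c|x-a|$ for some $c>0$ and $a\in\B^3$.\footnote{The exponent $-1$ on $|x-a|$ in the statement of \cite[Theorem 1.2]{Chen-Zhang} is a misprint. The proof there gives the functions listed here.} For $c=(1-|a|^2)^{-1/2}$ these functions solve $P_3u=-\frac38u^{-5}$.
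\end{thm}

The difficulty of Theorem \ref{thm:ball} lies in Theorem \ref{thm:sphere}, to which we know two earlier routes. The first, taken in \cite{FKT} and \cite{Chen-Zhang}, is modelled on the work of Hang--Yang \cite{Hang-Yang} and Hang \cite{Hang} on differential operators. One shows that the energy is nonnegative on functions with a zero, obtains a minimizer by blow-up analysis, and identifies it through Y. Y. Li's classification theorem \cite{Li}, which rests on moving spheres. The second is due to Gong, Yang and Zhang \cite{GYZ}, who deduce \eqref{ineq:sphere} by duality from the sharp reversed Hardy--Littlewood--Sobolev inequality. That deduction is short, but Dou and Zhu's proof \cite{Dou-Zhu} of the latter inequality again requires the existence of extremals and moving spheres.

This leads one to ask: \emph{Can \eqref{ineq:sphere} be checked directly on a given function?} We show that it can. After a conformal transformation and a scaling, $u=1+v$, where $v$ contains only spherical harmonics of degree at least two. Put $M=\int_{\S^2}u^{-4}\,\ud\sigma$ and $t=\frac45Q[v]$. Integrating one pointwise inequality gives
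\[
M\leqslant 1+t+tM .
\]
Hence $M^{-1/2}\geqslant 1-t\geqslant 1-Q[v]=-Q[u]$, and equality forces $v=0$. The proof uses no compactness in function spaces, no rearrangement, no classification theorem and no other sharp inequality. Its only inputs are textbook facts about harmonic functions and Sobolev spaces.

Several ingredients come from earlier work. The reduction from the ball to the sphere follows \cite{Ache-Chang,Chen-Zhang}, although we carry it out by Bessel's inequality. The normalization is a variant of Hersch's \cite{Hersch}, introduced in this setting by Hang \cite{Hang}. Gong, Yang and Zhang \cite{GYZ} combined it with H\"older's inequality to treat operators on $\S^n$ of order between $n+2$ and $n+4$, and theirs is the argument closest to ours. It does not apply to $P_3$ on $\S^2$, because the lowest eigenvalue is negative and H\"older's inequality then points the wrong way. Expanding around a constant and using the spectral gap is the local step of Bianchi and Egnell \cite{Bianchi-Egnell}, adapted to negative exponents by K\"onig \cite{Konig}. What appears to be new is Proposition \ref{prop:key}, where an explicit $L^\infty$ bound makes this expansion effective for perturbations of every size. It relies on the numerical values of the eigenvalues of $P_3$, and we do not claim the full range of dimensions and orders covered in \cite{FKT,GYZ}.

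Section \ref{Sect2} contains the background on spherical harmonics and conformal transformations. In Section \ref{Sect3} we pass from the ball to the sphere. Theorem \ref{thm:sphere} is proved in Section \ref{Sect4}, and Section \ref{Sect5} completes the proof of Theorem \ref{thm:ball}.

\section{Background}\label{Sect2}

\subsection{Spherical harmonics}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\S^2,\ud\sigma)$, and $u=\sum_{k\geqslant0}u_k$ for the decomposition of $u$ into spherical harmonics of degree $k$. Thus $-\Delta_{\S^2}u_k=\lambda_ku_k$ with $\lambda_k=k(k+1)$. We use two standard facts, see \cite[Chapter 5]{ABR}. The addition theorem gives
\begin{equation}\label{addition}
\max_{\S^2}|u_k|\leqslant\sqrt{2k+1}\,\|u_k\| .
\end{equation}
If $z$ is a linear function, then by degree and parity
\begin{equation}\label{selection}
\langle zu_k,u_l\rangle=0\qquad\text{unless}\quad|k-l|=1 .
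\end{equation}

Since $Bu_k=(k+\frac12)u_k$, the bilinear form of $Q$ is
\[
Q[u,w]=\sum_{k=0}^\infty\mu_k\langle u_k,w_k\rangle,\qquad \mu_k=\frac{(2k-1)(2k+1)(2k+3)}{3}.
\]
The sequence $\mu_k$ is increasing, with $\mu_0=-1$, $\mu_1=5$ and $\mu_2=35$.

\begin{lem}\label{lem:bounds}
If $v\in H^{3/2}(\S^2)$ and $v_0=v_1=0$, then
\[
\|v\|^2\leqslant\frac1{35}\,Q[v]\qquad\text{and}\qquad\max_{\S^2}v^2\leqslant\frac25\,Q[v].
\]
\end{lem}

\begin{proof}
The first bound holds because $\mu_k\geqslant35$ for $k\geqslant2$. By \eqref{addition} and the Cauchy--Schwarz inequality,
\[
\max_{\S^2}v^2\leqslant\Big(\sum_{k\geqslant2}\sqrt{2k+1}\,\|v_k\|\Big)^2\leqslant Q[v]\sum_{k\geqslant2}\frac{2k+1}{\mu_k}.
\]
The last sum telescopes:
\[
\sum_{k\geqslant2}\frac{2k+1}{\mu_k}=\frac34\sum_{k\geqslant2}\Big(\frac1{2k-1}-\frac1{2k+3}\Big)=\frac34\Big(\frac13+\frac15\Big)=\frac25 .\qedhere
\]
\end{proof}

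\subsection{Conformal transformations}

The two lemmas of this subsection are known. For the first see \cite{Branson} and \cite[Lemma 3]{FKT}, and for the second see \cite{Hang,GYZ,Konig}. We include short proofs. The first is the usual infinitesimal computation for intertwining operators, cf.\ \cite{BOO}, and the second finds a center of mass by minimization.

Let $G$ be the group of linear maps of $\R\times\R^3$ that preserve the form $\xi_0^2-|\xi'|^2$ and the cone $\{\xi_0=|\xi'|>0\}$. For $A\in G$ and $x\in\S^2$, define $\rho_A(x)>0$ and $\varphi_A(x)\in\S^2$ by
\[
A(1,x)=\rho_A(x)\,\big(1,\varphi_A(x)\big).
\]
The Lorentz product of $(1,x)$ and $(1,y)$ is $\frac12|x-y|^2$, so
\[
\rho_A(x)\rho_A(y)\,|\varphi_A(x)-\varphi_A(y)|^2=|x-y|^2 .
\]
Hence $\varphi_A$ is a conformal diffeomorphism of $\S^2$ with Jacobian $\rho_A^{-2}$. Set
\[
T_Au=\rho_A^{1/2}\;u\circ\varphi_A .
\]
This amounts to extending $u$ to the cone with homogeneity $\frac12$ and composing with $A$. In particular $T_{A'}T_A=T_{AA'}$.

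Given $e\in\S^2$, put $z=e\cdot x$, and let $\Lambda_\tau\in G$ be the hyperbolic rotation by $\tau\in\R$ in the plane spanned by $(1,0)$ and $(0,e)$. Then
\begin{equation}\label{boost}
\rho_{\Lambda_\tau}=\cosh\tau+z\sinh\tau,\qquad \frac{\ud}{\ud\tau}\Big|_{\tau=0}\varphi_{\Lambda_\tau}(x)=e-zx=\nabla z .
\end{equation}
Every $A\in G$ can be written as $R\Lambda_\tau$ with $R\in O(3)$, $e\in\S^2$ and $\tau\geqslant0$: choose $\Lambda_\tau$ with the same top row as $A$. Then $\rho_A=\rho_{\Lambda_\tau}$, and the substitution $a=-\tanh(\tau/2)\,e$ shows that
\begin{equation}\label{orbit}
\{T_A1:\ A\in G\}=\left\{\frac{|x-a|}{\sqrt{1-|a|^2}}:\ a\in\B^3\right\}.
\end{equation}

\begin{lem}\label{lem:invariance}
For $A\in G$ and $u\in H^{3/2}(\S^2)$ we have $Q[T_Au]=Q[u]$. If $u>0$, then also $\int_{\S^2}(T_Au)^{-4}\,\ud\sigma=\int_{\S^2}u^{-4}\,\ud\sigma$.
\end{lem}

\begin{proof}
The second assertion is a change of variables. For the first we may take $u$ smooth, since $T_A$ and $Q$ are continuous on $H^{3/2}(\S^2)$. As $Q$ is $O(3)$-invariant, it suffices to treat the one-parameter group $T_{\Lambda_\tau}$, that is, to prove $Q[Lu,u]=0$ for its generator $L$ and all smooth $u$. By \eqref{boost} and $\Delta_{\S^2}z=-2z$,
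\[
2Lu=2\nabla z\cdot\nabla u+zu=\Delta_{\S^2}(zu)-z\Delta_{\S^2}u+3zu .
\]
Therefore $2\langle Lu_k,u_l\rangle=(\lambda_k-\lambda_l+3)\langle zu_k,u_l\rangle$. Using \eqref{selection} and $\lambda_{k+1}-\lambda_k=2k+2$, we get
\[
2Q[Lu,u]=\sum_{k=0}^\infty\big[(2k+5)\mu_k-(2k-1)\mu_{k+1}\big]\langle zu_k,u_{k+1}\rangle .
\]
Each bracket vanishes by the formula for $\mu_k$.
\end{proof}

\begin{lem}\label{lem:center}
For every positive $u\in C^0(\S^2)$ there is $A\in G$ such that $(T_Au)_1=0$.
\end{lem}

\begin{proof}
Consider the continuous function $m(A)=\int_{\S^2}T_Au\,\ud\sigma$ on $G$. If $A=R\Lambda_\tau$ with $\tau\geqslant0$, then $\rho_A\geqslant\cosh\tau$ on the hemisphere $\{z\geqslant0\}$, so $m(A)\geqslant\frac12\sqrt{\cosh\tau}\,\min u$. Since $R$ and $e$ range over compact sets, $m$ attains its minimum at some $A\in G$.

Let $w=T_Au$, and let $e\in\S^2$ now be arbitrary. Changing variables by $\varphi_{\Lambda_\tau}$ and using $\rho_{\Lambda_{-\tau}}\circ\varphi_{\Lambda_\tau}=1/\rho_{\Lambda_\tau}$, we find
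\[
m(A\Lambda_\tau)=\int_{\S^2}T_{\Lambda_\tau}w\,\ud\sigma=\int_{\S^2}w\,(\cosh\tau-z\sinh\tau)^{-5/2}\,\ud\sigma .
\]
The derivative at $\tau=0$ is $\frac52\langle w,z\rangle$, and it vanishes by minimality. Hence $w_1=0$.
\end{proof}

\section{From three-balls to two-spheres}\label{Sect3}

Denote the right side of \eqref{ineq:ball} by $\mathcal E[U]$. The left side equals $-3\pi(\int_{\S^2}u^{-4}\,\ud\sigma)^{-1/2}$, so the next proposition reduces \eqref{ineq:ball} to \eqref{ineq:sphere}.

\begin{prop}\label{prop:reduction}
If $U\in C^\infty(\overline{\B^3})$ satisfies \eqref{Neumann}, then $\mathcal E[U]\geqslant3\pi Q[u]$, with equality if and only if $\Delta^2U=0$.
\end{prop}

\begin{proof}
Let $Y$ run through homogeneous harmonic polynomials whose restrictions form an orthonormal basis of $L^2(\S^2,\ud V)$, and let $k$ denote the degree of $Y$. The functions $\sqrt{2k+3}\,Y$ form an orthonormal basis of the closed subspace of harmonic functions in $L^2(\B^3)$, see \cite[Chapter 8]{ABR}. By Green's formula and \eqref{Neumann},
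\[
\int_{\B^3}Y\Delta U\,\ud x=\int_{\S^2}\Big(Y\frac{\pa U}{\pa r}-U\frac{\pa Y}{\pa r}\Big)\ud V=\Big(\frac12-k\Big)\int_{\S^2}uY\,\ud V .
\]
Bessel's inequality therefore reads
\[
\int_{\B^3}(\Delta U)^2\,\ud x\geqslant4\pi\sum_{k=0}^\infty(2k+3)\Big(k-\frac12\Big)^2\|u_k\|^2,
\]
with equality if and only if $\Delta U$ is harmonic. Since $2\lambda_k-\frac32=(2k+3)(k-\frac12)$, we also have
\[
2\int_{\S^2}|\nabla u|^2\,\ud V-\frac32\int_{\S^2}u^2\,\ud V=4\pi\sum_{k=0}^\infty(2k+3)\Big(k-\frac12\Big)\|u_k\|^2 .
\]
Add the last two displays and use $(2k+3)(k-\frac12)(k+\frac12)=\frac34\mu_k$.
\end{proof}

\section{The third order inequality on two-spheres}\label{Sect4}

The following estimate is the main step of the paper.

\begin{prop}\label{prop:key}
Let $u\in H^{3/2}(\S^2)$ be positive with $u_1=0$, and put $v=u-u_0$. Then
\begin{equation}\label{ineq:key}
Q[u]+\left(\int_{\S^2}u^{-4}\,\ud\sigma\right)^{-\frac12}\geqslant\frac15\,Q[v].
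\end{equation}
\end{prop}

\begin{proof}
Both sides are homogeneous of degree two, so we may assume that the mean $u_0$ equals $1$. Then $u=1+v$ and $Q[u]=Q[v]-1$. Put
\[
M=\int_{\S^2}u^{-4}\,\ud\sigma,\qquad t=\frac45\,Q[v],\qquad s=\frac1u .
\]
Dividing the identity $4u^5-5u^4+1=(u-1)^2(4u^3+3u^2+2u+1)$ by $u^4$ gives
\[
u^{-4}=1-4v+v^2\,(4s+3s^2+2s^3+s^4).
\]
Moreover,
\[
25+2s^4-(4s+3s^2+2s^3+s^4)=(s^2-s-4)^2+(2s-3)^2\geqslant0 .
\]
Hence, at every point of $\S^2$,
\begin{equation}\label{pointwise}
u^{-4}\leqslant1-4v+25v^2+2v^2u^{-4}.
\end{equation}

The function $v$ has mean zero, and Lemma \ref{lem:bounds} gives $25\|v\|^2\leqslant\frac57Q[v]\leqslant t$ and $2v^2\leqslant t$. Integrating \eqref{pointwise}, we obtain
\[
M\leqslant1+t+tM .
\]
If $t<1$, it follows that $(1-t)^2M\leqslant(1-t)(1+t)\leqslant1$, and so $M^{-1/2}\geqslant1-t$. If $t\geqslant1$, this last inequality is trivial. In either case
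\[
Q[u]+M^{-1/2}\geqslant(Q[v]-1)+(1-t)=\frac15\,Q[v].\qedhere
\]
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:sphere}.}
By Lemma \ref{lem:center} there is $A\in G$ with $T_Au=c+v$, where $c>0$ is a constant and $v_0=v_1=0$. Lemma \ref{lem:invariance}, Proposition \ref{prop:key} applied to $T_Au$, and Lemma \ref{lem:bounds} give
\begin{equation}\label{ineq:stable}
Q[u]+\left(\int_{\S^2}u^{-4}\,\ud\sigma\right)^{-\frac12}\geqslant\frac15\,Q[v]\geqslant7\|v\|^2 .
\end{equation}
This proves \eqref{ineq:sphere}. If equality holds in \eqref{ineq:sphere}, then $v=0$, so $u=c\,T_{A^{-1}}1$. Conversely, positive constants give equality, and by Lemma \ref{lem:invariance} so do their images under every $T_A$. By \eqref{orbit}, these images are exactly the positive multiples of the functions $|x-a|$, $a\in\B^3$.

Finally, $u=(1-|a|^2)^{-1/2}|x-a|$ is a smooth positive minimizer of the left side of \eqref{ineq:sphere}, and $\int_{\S^2}u^{-4}\,\ud\sigma=1$. The first variation at $u$ gives $\frac83P_3u+u^{-5}=0$.
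\hfill$\Box$

\begin{rem}
With the extremal function $h=c\,T_{A^{-1}}1$, the middle term of \eqref{ineq:stable} equals $\frac15Q[u-h]$. So the proof also yields the stability inequality of K\"onig \cite{Konig} for $P_3$ on $\S^2$, with the explicit constant $\frac15$. In \cite{Konig} the best constant for this case is shown to lie in $(0,\frac67)$, its positivity being obtained by compactness.
\end{rem}

\section{Extremal functions on three-balls}\label{Sect5}

It remains to identify the biharmonic extensions of the functions in \eqref{orbit}.

\begin{lem}\label{lem:extension}
Let $a\in\B^3$ and $u=(1-|a|^2)^{-1/2}|x-a|$ on $\S^2$. Then $U_a$ is the only biharmonic function in $C^\infty(\overline{\B^3})$ with boundary values $u$ and radial derivative $u/2$ on $\S^2$.
\end{lem}

\begin{proof}
Write \eqref{def:Ua} as
\[
U_a=q^{1/2}-\frac{1-|x|^2}{4}\,q^{-1/2},\qquad q=\frac{|a|^2|x|^2-2a\cdot x+1}{1-|a|^2}.
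\]
If $a=0$, then $q=1$. Otherwise $q^{1/2}$ is a constant multiple of the distance to the point $a/|a|^2\notin\overline{\B^3}$. In both cases $q^{1/2}$ is biharmonic and $H=q^{-1/2}$ is harmonic near $\overline{\B^3}$. Since $\Delta(|x|^2H)=6H+4x\cdot\nabla H$ is harmonic too, $U_a$ is biharmonic. On $\S^2$ we have $q=u^2$ and $\pa q/\pa r=q-1$, so $U_a=u$ and
\[
\frac{\pa U_a}{\pa r}=\frac{q-1}{2q^{1/2}}+\frac1{2q^{1/2}}=\frac u2 .
\]

The difference $W$ of two such functions is biharmonic, with $W=\pa W/\pa r=0$ on $\S^2$. Green's formula gives $\int_{\B^3}(\Delta W)^2\,\ud x=0$. Thus $W$ is harmonic and vanishes on $\S^2$, so $W=0$.
\end{proof}

\noindent\textbf{Completion of the proof of Theorem \ref{thm:ball}.}
By Proposition \ref{prop:reduction} and Theorem \ref{thm:sphere},
\[
\mathcal E[U]\geqslant3\pi Q[u]\geqslant-3\pi\left(\int_{\S^2}u^{-4}\,\ud\sigma\right)^{-\frac12}=-\frac34|\S^2|^{\frac32}\left(\int_{\S^2}u^{-4}\,\ud V\right)^{-\frac12},
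\]
which is \eqref{ineq:ball}. Equality holds throughout if and only if $U$ is biharmonic and $u$ is a positive multiple of $|x-a|$ for some $a\in\B^3$. By \eqref{Neumann} and Lemma \ref{lem:extension}, this happens if and only if $U$ is a positive multiple of some $U_a$.
\hfill$\Box$

\end{document}
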